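\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\def\P{\mathbf{P}}
\def\A{\mathbf{A}}
\def\H{\mathrm{H}}
\def\N{\mathrm{N}}
\def\R{\mathrm{R}}
\def\cO{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Rad}{Rad}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\newtheorem{notation}[subsection]{Notation}
\newtheoremstyle{pgstyle}{}{}{}{}{}{.}{ }{\textbf{\thmnumber{#2}}\thmnote{ (#3)}}
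\theoremstyle{pgstyle}
\newtheorem{pg}[subsection]{}

\begin{document}

\title{Function fields of surfaces are Brauertsch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finitely generated extension of transcendence degree at least $2$ of an arbitrary field. We show that finitely many Brauer classes on an $F$-variety keep their periods at a dense set of closed points. The bound $2$ is optimal. The periods may be divisible by the characteristic, and the subgroup of classes that vanish at the point can be prescribed. This answers three questions of Krashen, Lieblich and Shin. The proof uses a Noether--Lefschetz theorem for threefolds that holds over every infinite field, including $\overline{\F}_p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the following question.

\begin{question}
Over which fields $F$ are the Brauer classes on an $F$-variety detected by its closed points?
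\end{question}

Krashen, Lieblich and Shin gave a name to the case of curves.

\begin{definition}[{\cite[Definition 1.2]{KLS}}]
A field $F$ is \emph{Brauertsch} if the following holds for every $F$-curve $S$. Given finitely many classes in $\Br(F(S))$ whose periods are invertible in $F$, there are infinitely many closed points of $S$ at which each class is unramified and specializes to a class of the same period.
\end{definition}

We prove the following.

\begin{theorem}\label{main}
Let $k$ be any field and let $F/k$ be a finitely generated extension with $\trdeg_k F\ge 2$. Then $F$ is Brauertsch, and this remains true when the condition that the periods be invertible in $F$ is dropped.
\end{theorem}

The bound cannot be lowered. If $k$ is finite or algebraically closed, no finitely generated extension of $k$ of transcendence degree $1$ is Brauertsch (Proposition \ref{sharp}).

\subsection*{Background and existing literature}

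The subject begins with Fein, Saltman and Schacher \cite{FSS}, who specialized a class in $\Br(F(t))$ of period invertible in $F$ at rational points of the line. They called $F$ \emph{Brauer-Hilbertian} if the period is always preserved at infinitely many such points. They established this for global fields and for finitely generated transcendental extensions of Hilbertian fields. Fein and Schacher \cite{FS} treated certain classes pulled back from the line to other curves.

Arbitrary classes on arbitrary curves were studied in \cite{KLS}. There it is shown that a finitely generated extension of a \emph{perfect} field is Brauertsch if its transcendence degree is at least $3$ \cite[Theorems 1.3 and 1.9]{KLS}. The proof passes to a root stack over a model of dimension at least $4$ and applies a Grothendieck--Lefschetz theorem. The authors ask whether transcendence degree $2$ suffices, whether $p$-torsion classes in characteristic $p$ can be allowed, and whether the kernel of the specialization map can be prescribed \cite[Questions 3.11--3.13]{KLS}. Lefschetz theorems for Brauer groups that include $p$-torsion have since been proved by Krishna and Majumder for smooth projective varieties of dimension at least $4$; see \cite[\S11]{KrM} and \cite[Theorem 9.4.2]{Ma}.

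In dimension $3$, a Brauer class can die on an ample surface because the surface carries extra line bundles, so a Noether--Lefschetz theorem is needed. Ji \cite{Ji} proved one, up to torsion, for normal threefolds over algebraically closed fields other than $\overline{\F}_p$. She points out that over $\overline{\F}_p$ the Tate conjecture gives a parity obstruction, already for $\P^3$. Ambrosi \cite{Am} proved a version for N\'eron--Severi groups of smooth varieties over infinite finitely generated fields.

\subsection*{Our results}

\begin{notation}
A \emph{variety} is an integral separated scheme of finite type over a field. It need not be geometrically reduced or geometrically irreducible. A \emph{curve} is a variety of dimension $1$. We write $\Br=\H^2_{\text{\'et}}(-,\G_m)$, and we use freely that the Brauer group of a regular variety injects into that of its function field.
\end{notation}

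Theorem \ref{main} is the case $\dim S=1$, $H=0$ of the next statement, which answers the three questions above affirmatively.

\begin{theorem}\label{precise}
Let $F$ be as in Theorem \ref{main}, let $S$ be a regular $F$-variety of positive dimension, and let $H\subseteq G\subseteq\Br(S)$ be finite subgroups. Then the closed points $s\in S$ such that
\[ \ker\bigl(G\to\Br(\kappa(s))\bigr)=H \]
are Zariski dense in $S$.
\end{theorem}

For the proof we enlarge $k$ until $F$ has transcendence degree exactly $2$. A curve over $F$ then becomes a threefold over $k$, and it has a regular projective model $X$. Since $k$ may now be imperfect, $X$ need not be smooth. In Section \ref{sec-NL} we find ample surfaces $Y\subset X$, defined over $k$, whose line bundles come from $X$ up to torsion. Over $\overline{\F}_p$ we remove the parity obstruction by blowing up a point. In Section \ref{sec-Br} we show that Brauer classes, even wildly ramified ones, survive on such a surface. Section \ref{sec-proofs} deduces Theorem \ref{precise}.

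Several ingredients have precedents. The use of Hilbert irreducibility and Frobenius elements to bound Picard numbers goes back to Terasoma \cite{Te}. The passage from the generic surface to a special one through the theorems of Andr\'e and Ambrosi is as in \cite{Ji}. The lifting of line bundles over finite fields is due to Morrow \cite{Mo}. Our treatment of $p$-torsion by differential forms is in the spirit of \cite{KeS,CZ,KrM}.

\subsection*{Local-to-global consequences}

The results below are proved in Section \ref{sec-app}. They extend \cite[Corollaries 1.11 and 1.12]{KLS}, which concern varieties of dimension at least $4$ over a perfect field.

\begin{corollary}\label{lg}
Let $X$ be a normal variety of dimension at least $3$ over any field, with function field $K$. For a point $x$ of codimension $1$, let $K_x$ be the completion of $K$ at $x$. Then $\Br(K)\to\prod_x\Br(K_x)$ is injective.
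\end{corollary}

\begin{corollary}\label{genusone}
Let $X$ and $K$ be as in Corollary \ref{lg}. A smooth projective geometrically connected curve of genus $1$ over $K$ has a $K$-point as soon as it has a $K_x$-point for every $x$ of codimension $1$.
\end{corollary}

\subsection*{Open questions}

By Theorem \ref{main} and Proposition \ref{sharp}, a finitely generated field of characteristic $p$ is Brauertsch if and only if its transcendence degree over $\F_p$ is at least $2$. In characteristic $0$ the same two results decide every finitely generated field except those in the next question, which we leave open.

\begin{question}
Is the function field of a curve over a number field Brauertsch?
\end{question}

We also do not address the analogue for cohomology of degree at least $3$, raised in \cite[Question 1.13]{KLS}.

\section{A Noether--Lefschetz theorem over an infinite field}\label{sec-NL}

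The goal of this section is the following theorem.

\begin{theorem}\label{NL}
Let $k$ be an infinite field, and let $K/k$ be a finitely generated extension of transcendence degree $3$ in which $k$ is separably closed. There are a regular projective $k$-variety $X$ with function field $K$ and a very ample line bundle $\cO_X(1)$ with the following property. For every sufficiently large even $d$, there is a Zariski dense set of $k$-points $Y$ of $|\cO_X(d)|$ such that $Y$ is regular and geometrically irreducible and $\Pic(X)\to\Pic(Y)$ has torsion cokernel.
\end{theorem}

\begin{pg}[Setup]\label{setup}
Until the end of the section, $X$ is a regular, geometrically irreducible, projective threefold over a field $k$, with a very ample line bundle $\cO_X(1)$, and $\ell$ is a prime invertible in $k$. Put $P=|\cO_X(d)|$. Let $f:\mc Y\to P$ be the universal divisor, $Y_t$ its fiber over $t$, and $\eta$ the generic point of $P$. The scheme $\mc Y$ is a projective bundle over $X$, so it is regular. When $k$ is infinite, a property holds for \emph{general} $Y$ if it holds at all $k$-points of a dense open subset of $P$. A general $Y$ is regular and geometrically irreducible \cite[3.4.10, 3.4.14]{FOV}.

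For a projective scheme $Z$ over an algebraically closed field, let $\N^1(Z)$ be $\Pic(Z)\otimes\Q$ modulo numerical equivalence. It is finite dimensional and is unchanged by extension of the algebraically closed field. A numerically trivial line bundle has a positive power in $\Pic^0(Z)$ \cite[\S9.6]{Kl}. The first Chern class embeds $\N^1(Z)\otimes\Q_\ell$ in $\H^2(Z,\Q_\ell(1))$.

Let $\Lambda$ be $\F_\ell$, $\Q_\ell$ or $\overline{\Q}_\ell$. Absolute purity \cite{Fu}, applied to an embedding of $X$ in projective space, shows that $\Lambda[3]$ is self-dual up to twist on $X$, and hence on $X_{\bar k}$. Being concentrated in one degree, it is therefore the intersection complex of $X_{\bar k}$. In particular it is a simple perverse sheaf. We also use Artin vanishing in the following form \cite[\S4.1]{BBD}: on an affine scheme of finite type over $\bar k$, a complex in ${}^pD^{\ge0}$ has no compactly supported cohomology in negative degrees.
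\end{pg}

\begin{pg}[Results used]\label{inputs}
We rely on five known theorems.

(a) \emph{Monodromy} \cite[Theorem 2.2.4]{Ka}, building on \cite[\S4.4]{De}. Let $Z$ be a smooth connected projective threefold over an algebraically closed field, embedded in projective space. Consider the local system $\H^2(Y,\Q_\ell)/\H^2(Z,\Q_\ell)$ on the space of smooth hypersurface sections $Y$ of degree $d\ge3$. If its rank $n$ exceeds $8$, its monodromy group is Zariski dense in the orthogonal group $\mathrm O_n$. In particular the monodromy is infinite for $Z=\P^3$ and $d\geq4$.

(b) \emph{Radon transform} \cite[Th\'eor\`eme 5.5]{Bry}, \cite[Chapter IV]{KW}. Let $\P^r\xleftarrow{h}Q\xrightarrow{g}\check\P^r$ be the universal hyperplane over an algebraically closed field, and put $\Rad=\R g_*h^*[r-1]$. For a perverse $\overline{\Q}_\ell$-sheaf $\mc F$, the perverse cohomology of $\Rad\mc F$ is constant in nonzero degrees. Moreover ${}^p\H^0\Rad$ is an equivalence between the categories of perverse sheaves modulo constant ones. (The proof uses only base change and Artin vanishing, so it does not depend on the field.)

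(c) \emph{Hilbert irreducibility} \cite[\S10.6]{Se}. Let $k$ be infinite and finitely generated, let $W\subseteq\P^r_k$ be a dense open subset, and let $\rho$ be a continuous $\ell$-adic representation of $\pi_1(W)$. Then some $t\in W(k)$ satisfies $\rho(\pi_1(t))=\rho(\pi_1(W))$.

(d) \emph{Specialization} \cite[Th\'eor\`eme 5.2]{An}, \cite[\S1.4]{Am}. Let $k$ be finitely generated, let $W$ be a smooth geometrically connected $k$-variety, and let $\mc Z\to W$ be smooth and projective. Let $\rho$ be the representation of $\pi_1(W)$ on $\H^2(-,\Q_\ell(1))$ of a geometric fiber. If $w$ is a closed point such that $\rho(\pi_1(w))$ is open in $\rho(\pi_1(W))$, then specialization from $\N^1$ of the geometric generic fiber to $\N^1(Z_{\bar w})$ is bijective.

(e) \emph{Lifting} \cite[Corollary 1.5]{Mo}. Let $Y$ be a smooth ample divisor in a smooth projective variety $Z$ over a finite field, and let $L\in\Pic(Y)$. If $c_1(L)$ lifts to the rational crystalline cohomology group $\H^2_{\mathrm{crys}}(Z)$, then $c_1(L)=c_1(M)|_Y$ for some $M\in\Pic(Z)\otimes\Q$.
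\end{pg}

We first reduce the problem to numerical equivalence over $\bar k$.

\begin{lemma}\label{num}
Let $Y\subset X$ be a regular ample divisor such that $\N^1(X_{\bar k})\to\N^1(Y_{\bar k})$ is surjective. Then $\Pic(X)\to\Pic(Y)$ has torsion cokernel.
\end{lemma}

\begin{proof}
Artin vanishing on $X\setminus Y$ shows that $\H^1(X_{\bar k},\Q_\ell(1))\to\H^1(Y_{\bar k},\Q_\ell(1))$ is bijective. These groups are the rational Tate modules of the connected algebraic groups $\Pic^0(X_{\bar k})_{\mathrm{red}}$ and $\Pic^0(Y_{\bar k})_{\mathrm{red}}$. So the cokernel of the map between these algebraic groups has trivial Tate module, and it is unipotent. In positive characteristic it is therefore torsion. In characteristic $0$ it is zero, because $\Pic^0(Y_{\bar k})$ is an abelian variety.

Together with the hypothesis, this shows that $\Pic(X_{\bar k})\to\Pic(Y_{\bar k})$ has torsion cokernel. So for $L\in\Pic(Y)$ there are $m\ge1$, a finite extension $k'/k$ and $M\in\Pic(X_{k'})$ with $L^m_{k'}\simeq M|_{Y_{k'}}$. The norm of $M$ along $X_{k'}\to X$ restricts to $L^{m[k':k]}$.
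\end{proof}

\begin{proposition}\label{generic}
If $d\ge4$, then $\N^1(X_{\bar k})\to\N^1(Y_{\bar\eta})$ is surjective.
\end{proposition}

\begin{proof}
We may assume that $k$ is separably closed. The absolute Galois group $\Gamma$ of $k(P)$ acts on $\N^1(Y_{\bar\eta})$ through a finite quotient. Every line bundle on $Y_{\bar\eta}$ has a power defined over a finite Galois extension of $k(P)$. Taking norms, we see that the $\Gamma$-invariants are spanned by line bundles on $Y_\eta$. These extend to the regular scheme $\mc Y$, and $\Pic(\mc Y)$ is generated by $\Pic(X)$ and $f^*\cO_P(1)$. So it is enough to prove that $\Gamma$ acts trivially.

For this we work over $\bar k$, which does not change $\Gamma$, and we take $\Lambda=\overline{\Q}_\ell$. Put $r=\dim P$ and embed $X$ in the dual of $P$. Then $\R f_*\Lambda[r+2]$ is the Radon transform of the simple nonconstant perverse sheaf $\Lambda_X[3]$. By \ref{inputs}(b) and the decomposition theorem \cite{BBD}, it is the direct sum of one simple perverse sheaf and of shifts of constant sheaves. Taking the cohomology sheaf in degree $-r$ gives
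\[ \R^2f_*\Lambda\simeq j_*\mc V\oplus\Lambda^b, \]
where $j:W\to P$ is a dense open immersion and $\mc V$ is a local system that is irreducible or zero.

Suppose that $\Gamma$ acts nontrivially. Then $\N^1(Y_{\bar\eta})\otimes\Lambda$ has nonzero projection to $\mc V_{\bar\eta}$, so it surjects onto $\mc V_{\bar\eta}$. Hence $\mc V$ has finite monodromy. Let $u:P'\to P$ be the normalization of $P$ in a finite extension that trivializes $\mc V$. Since $P'$ is normal, $\R^2f_*\Lambda$ embeds in a direct sum of copies of $u_*\Lambda$. It follows that the restriction of $\R^2f_*\Lambda$ to \emph{any} subvariety of $P$ has finite monodromy at the generic point of that subvariety.

Now choose a finite linear projection $\phi:X\to\P^3$. It is flat, because $X$ is Cohen--Macaulay. Pullback by $\phi$ identifies $P_0=|\cO_{\P^3}(d)|$ with a linear subspace of $P$. Over $P_0$ the family $\mc Y$ is finite and flat over the universal surface $f_0:\mc S\to P_0$ of degree $d$ in $\P^3$. The trace map shows that $\R^2f_{0*}\Lambda$ embeds in $(\R^2f_*\Lambda)|_{P_0}$. But $\R^2f_{0*}\Lambda$ has infinite monodromy by \ref{inputs}(a). This is a contradiction.
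\end{proof}

\begin{proposition}\label{nonfinite}
Suppose that $k$ is not algebraic over a finite field and that $d\ge4$. Then the points $t\in P(k)$ for which $\N^1(X_{\bar k})\to\N^1(Y_{\bar t})$ is surjective are Zariski dense.
\end{proposition}

\begin{proof}
The pair $(X,\cO_X(1))$ descends to an infinite finitely generated subfield of $k$, over which $X$ is still regular. So we may assume that $k$ is infinite and finitely generated. We look for $t$ in a given dense open subset $W\subseteq P$, which we may shrink.

Let $Z$ be a smooth projective resolution of the irreducible surface $(Y_{\bar\eta})_{\mathrm{red}}$, and let $C_1,\dots,C_n\subset Z$ be the curves contracted in $Y_{\bar\eta}$. We claim that
\begin{equation}\label{span}
\N^1(Z)\text{ is spanned by the image of }\N^1(X_{\bar k})\text{ and the classes of the }C_i.
\end{equation}
Let $Y'$ be the base change of $Y_\eta$ to the separable closure of $k(P)$. It is regular. The normalization of $(Y_{\bar\eta})_{\mathrm{red}}$ is the normalization of $Y'$ in a purely inseparable extension, so it is homeomorphic to $Y'$. Let $C\subset Z$ be an irreducible curve other than the $C_i$. Its image in $Y'$ is a Cartier divisor, and the pullback of this divisor to $Z$ is a positive multiple of $C$ plus a combination of the $C_i$. Now \eqref{span} follows from Proposition \ref{generic}.

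Spread out $Z$ over a $\bar k$-variety, and descend to a finite extension $k'$ of $k$. After shrinking $W$ we obtain
\begin{itemize}
\item a smooth geometrically connected $k'$-variety $W'$ and a finite surjection $W'\to W$ that identifies $\pi_1(W')$ with an open subgroup of $\pi_1(W)$;
\item a smooth projective family $\mc Z\to W'$ of geometrically connected surfaces, with geometric generic fiber $Z$, and a surjection $\mc Z\to\mc Y\times_PW'$;
\item relative divisors $\mc C_i\subset\mc Z$ extending the $C_i$, whose fibers are contracted in $\mc Y$.
\end{itemize}
Let $\rho$ be the representation of $\pi_1(W')$ on $\H^2(Z,\Q_\ell(1))$. Apply \ref{inputs}(c) to the induced representation of $\pi_1(W)$ to get $t\in W(k)$, and let $w\in W'$ lie over $t$. Then $\rho(\pi_1(w))$ is open in $\rho(\pi_1(W'))$. By \ref{inputs}(d) and \eqref{span}, the space $\N^1(Z_{\bar w})$ is spanned by classes from $X_{\bar k}$ and by curves contracted in $Y_{\bar t}$.

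Let $L\in\N^1(Y_{\bar t})$. After subtracting a class from $X_{\bar k}$, we may assume that the pullback $\xi$ of $L$ to $Z_{\bar w}$ is a combination of contracted curves. Such a combination is orthogonal to every class pulled back from $Y_{\bar t}$. Hence $\xi^2=\xi\cdot h=0$, where $h$ is the pullback of $\cO_X(1)$. Since $h^2>0$, the Hodge index theorem gives $\xi=0$. Since $Z_{\bar w}\to Y_{\bar t}$ is surjective, $L=0$.
\end{proof}

\begin{proposition}\label{finite}
Suppose that $k$ is an infinite algebraic extension of $\F_p$ and that $b_2(X_{\bar k})$ is even. If $d$ is even and sufficiently large, then the points $t\in P(k)$ for which $\N^1(X_{\bar k})\to\N^1(Y_{\bar t})$ is surjective are Zariski dense.
\end{proposition}

\begin{proof}
Here $X$ is smooth. Let $W\subseteq P$ be a dense open subset that parametrizes smooth surfaces. Descend $X$, $\cO_X(1)$ and $W$ to a finite subfield $\F_q\subset k$. Let $\mc V$ be the local system on $W$ with fibers $\H^2(Y_{\bar t},\Q_\ell(1))/\H^2(X_{\bar k},\Q_\ell(1))$, and let $n$ be its rank. By the hard Lefschetz theorem, the intersection form makes $\mc V$ orthogonal. The Euler characteristic of a smooth member $Y$ is
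\[ 2-2b_1(X_{\bar k})+b_2(Y_{\bar k})=c_2(X)\cdot Y-c_1(X)\cdot Y^2+Y^3. \]
The right side is divisible by $d$ and tends to infinity with $d$. So $n$ is even, and $n>8$ for large $d$.

Let $\Pi_0\subseteq\Pi\subseteq\mathrm O_n(\Q_\ell)$ be the geometric and arithmetic monodromy groups. By \ref{inputs}(a), $\Pi_0$ is Zariski dense. Its Lie algebra is then a nonzero ideal of the simple Lie algebra $\mathfrak{so}_n$. So $\Pi_0$ is open, and $\Pi/\Pi_0$ is finite.

Let $\Theta\subset\mathrm O_n(\Q_\ell)$ be the set of elements with no root of unity as an eigenvalue. Only finitely many roots of unity have degree at most $n$ over $\Q_\ell$, so $\Theta$ is defined by $\det(g^e-1)\ne0$ for a suitable integer $e$. This polynomial does not vanish identically on a maximal torus, \emph{because $n$ is even}. Therefore each coset of $\Pi_0$ in $\Pi$ meets the open set $\Theta$. Choose an open normal subgroup $\Pi'$ of $\Pi$, contained in $\Pi_0$, such that each coset of $\Pi_0$ contains a coset of $\Pi'$ lying in $\Theta$. Apply the Chebotarev density theorem \cite[\S9.7]{KS} to $\Pi/\Pi'$. For every large $m$ it gives a point $t\in W(\F_{q^m})$ whose Frobenius lies in $\Theta$. Since $k$ is infinite, we can choose $m$ with $\F_{q^m}\subset k$.

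Let $L$ be a line bundle on $Y_{\bar t}$, defined over a finite field $\kappa\supseteq\F_{q^m}$. By \cite{KM}, hard Lefschetz holds in crystalline cohomology, and Frobenius has the same characteristic polynomials as in $\ell$-adic cohomology. So
\[ \H^2_{\mathrm{crys}}(X_\kappa)\to\H^2_{\mathrm{crys}}((Y_t)_\kappa) \]
is injective, and $|\kappa|$ is not an eigenvalue of the $\kappa$-Frobenius on the cokernel. But this Frobenius multiplies $c_1(L)$ by $|\kappa|$. Hence $c_1(L)$ lifts to $\H^2_{\mathrm{crys}}(X_\kappa)$. By \ref{inputs}(e), $L$ is numerically equivalent to a class from $X_\kappa$.
\end{proof}

\begin{pg}[Proof of Theorem \ref{NL}]
The field $K$ has a regular projective model $X$ by the theorem of Cossart and Piltant \cite[Theorem 1.1]{CP}; see \cite[Proposition 2.14]{BMP} for projectivity. It is geometrically irreducible because $k$ is separably closed in $K$. If $k$ is algebraic over a finite field, then $X$ is smooth, and it has a $k$-point by the Lang--Weil estimates. Blowing up such a point raises $b_2(X_{\bar k})$ by $1$, so in this case we may assume that $b_2(X_{\bar k})$ is even. Choose any very ample $\cO_X(1)$. Apply Proposition \ref{nonfinite} or Proposition \ref{finite}, then the Bertini theorems recalled in \ref{setup}, then Lemma \ref{num}. \qed
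\end{pg}

\section{A Lefschetz theorem for ramified Brauer classes}\label{sec-Br}

In this section $k$ is infinite and $X$ is as in \ref{setup}. We fix an effective divisor $D\subset X$, and we write $j:U=X\setminus D\to X$ for the inclusion of its complement. For $Y\in|\cO_X(d)|$ we put $V=Y\cap U$.

\begin{theorem}\label{Lef}
Let $G\subseteq\Br(U)$ be a finite subgroup. For $d$ sufficiently large and $Y\in|\cO_X(d)|$ general, the following holds: if $\Pic(X)\to\Pic(Y)$ has torsion cokernel, then $G\to\Br(V)$ is injective.
\end{theorem}

Now let $\ell$ be any prime, possibly equal to the characteristic. Cohomology with coefficients in $\mu_\ell$ is taken in the fppf topology. For any scheme $Z$, the Kummer sequence gives a surjection $\H^1(Z,\mu_\ell)\to\Pic(Z)[\ell]$ and an exact sequence
\[ 0\to\Pic(Z)/\ell\xrightarrow{c_1}\H^2(Z,\mu_\ell)\to\Br(Z)[\ell]\to0. \]
Let $\Sigma\subseteq\H^2(U,\mu_\ell)$ be the preimage of $G[\ell]$. It contains $\Pic(U)/\ell$ with finite index.

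\begin{proposition}\label{mu}
For $d$ sufficiently large and $Y$ general, $\H^1(U,\mu_\ell)\to\H^1(V,\mu_\ell)$ is surjective and $\Sigma\to\H^2(V,\mu_\ell)$ is injective.
\end{proposition}

\begin{pg}[Proof of Proposition \ref{mu} when $\ell$ is invertible in $k$]
This is the usual Lefschetz theorem for a general section of an open variety, and we recall the argument. It suffices to show that the relative cohomology groups $\H^i(U,V;\mu_\ell)$ vanish for $i\le2$. By the Hochschild--Serre spectral sequence we may check this over $\bar k$.

Put $\mc F=\R j_*\mu_\ell$. By \ref{setup} and the left $t$-exactness of $\R j_*$, the complex $\mc F[3]$ lies in ${}^pD^{\geq0}$. Artin vanishing gives $\H^i_c(X\setminus Y,\mc F)=0$ for $i\le2$. Apply smooth base change along $\mc Y\to X$, and then generic base change over $P$ \cite[Th.\ finitude, 1.9]{SGA}. This shows that, for general $Y$, the complex $\mc F|_Y$ is the derived direct image of $\mu_\ell$ under $V\to Y$. Hence $\H^i(U,V;\mu_\ell)=\H^i_c(X\setminus Y,\mc F)$, as required. \qed
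\end{pg}

\begin{pg}[Differential forms with bounded poles]\label{forms}
Suppose that $k$ has characteristic $p$. Let $Z$ be a regular $k$-variety, let $\Omega_Z=\Omega^1_{Z/\F_p}$ be its sheaf of \emph{absolute} differentials, and let $\varphi$ be its absolute Frobenius. There is an exact sequence of quasi-coherent sheaves
\begin{equation}\label{Q}
0\to\cO_Z\to\varphi_*\cO_Z\xrightarrow{d}\varphi_*\Omega_Z\to Q_Z\to0,
\end{equation}
which defines $Q_Z$. The inverse Cartier operator $\gamma:\Omega_Z\to Q_Z$, given by $a\,db\mapsto a^pb^{p-1}db$, is $\cO_Z$-linear and injective. The modules $\Omega_Z$, $Q_Z$ and $\operatorname{coker}\gamma$ are flat. On the \'etale site, the sequence
\begin{equation}\label{dlog}
0\to\G_m/\G_m^p\xrightarrow{d\log}\Omega_Z\xrightarrow{\gamma-1}Q_Z\to0
\end{equation}
is exact, where $1$ denotes the quotient map. These facts are classical for smooth $\F_p$-schemes \cite[Chapitre 0, \S2]{Il}. They extend to $Z$ because regular $\F_p$-algebras are filtered colimits of smooth ones; see \cite[\S2]{Sh}. Recall also that $\H^{i+1}(Z,\mu_p)=\H^i_{\text{\'et}}(Z,\G_m/\G_m^p)$.

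Let $E$ be an effective divisor on $Z$. For $m\ge0$, consider the complex of \'etale sheaves
\[ \mc C_Z(m)=\bigl[\,\Omega_Z(mE)\xrightarrow{\gamma-1}Q_Z(mE)\,\bigr] \]
in degrees $0$ and $1$. By the projection formula, $Q_Z(mE)$ is the image of the forms with poles bounded by $pmE$, so the differential is well defined. These complexes increase with $m$. The inclusion of $Z\setminus E$ in $Z$ is affine, so \eqref{dlog} gives
\[ \H^i(Z,\mc C_Z(0))=\H^{i+1}(Z,\mu_p),\qquad \varinjlim_m\H^i(Z,\mc C_Z(m))=\H^{i+1}(Z\setminus E,\mu_p). \]
\end{pg}

\begin{lemma}\label{poles}
For $m\ge1$, the map $\H^i(Z,\mc C_Z(m))\to\H^{i+1}(Z\setminus E,\mu_p)$ is bijective for $i=0$ and injective for $i=1$.
\end{lemma}

\begin{proof}
Let $r\ge2$. Since $r\le p(r-1)$, the map $1$ sends $\Omega_Z(rE)$ into $Q_Z((r-1)E)$. So the differential of $\mc C_Z(r)/\mc C_Z(r-1)$ is $\gamma\otimes\cO_E(rE)$. This map is injective because $\operatorname{coker}\gamma$ is flat. Hence the quotient complex has no cohomology in degree $0$. Therefore $\mc C_Z(r-1)\to\mc C_Z(r)$ is bijective on $\H^0$ and injective on $\H^1$. Now pass to the limit.
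\end{proof}

\begin{pg}[Proof of Proposition \ref{mu} when $\ell=p$]
We use \ref{forms} for $(X,D)$ and for $(Y,D|_Y)$, where $Y$ is regular, irreducible and not contained in $D$. Since $\Pic(X)\to\Pic(U)$ is surjective, $\Pic(U)/p$ lies in the image of $\H^1(X,\mc C_X(0))$. As it has finite index in $\Sigma$, we can fix $m\ge1$ with $\Sigma\subseteq\H^1(X,\mc C_X(m))$. By Lemma \ref{poles}, it is enough to show that $\mc C_X(m)\to\mc C_Y(m)$ is surjective on $\H^0$ and injective on $\H^1$.

This map of complexes is surjective in each degree. Its kernel is $[\mc K(mD)\to\mc K'(mD)]$, where
\[ \mc K=\ker(\Omega_X\to\Omega_Y),\qquad \mc K'=\ker(Q_X\to Q_Y). \]
We need $\H^1$ of this kernel to vanish, so it suffices to prove
\begin{equation}\label{goal}
\H^1(X,\mc K(mD))=0\qquad\text{and}\qquad\H^0(X,\mc K'(mD))=0.
\end{equation}

By Serre duality and Serre vanishing, a vector bundle $\mc E$ on $X$ satisfies $\H^i(X,\mc E(-d))=0$ for $i\le2$ and $d\gg0$. The sheaf $\Omega_X$ may have infinite rank, so we resolve it. Embed $X$ in a projective space $\P$ over $k$, with conormal bundle $\mc I$. Regular $\F_p$-schemes are formally smooth over $\F_p$, so the conormal sequence
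\[ 0\to\mc I\to\Omega_{\P}|_X\to\Omega_X\to0 \]
is exact. Its middle term is $\Omega^1_{\P/k}|_X\oplus(\Omega^1_{k/\F_p}\otimes_k\cO_X)$, a direct sum of one vector bundle and copies of $\cO_X$. Thus, for $d$ large and $e\in\{m,pm\}$,
\begin{align*}
\H^i(X,\cO_X(eD-Y))=\H^i(X,\cO_X(eD-2Y))&=0\qquad(i\le2),\\
\H^i(X,\Omega_X(eD-Y))&=0\qquad(i\le1).
\end{align*}
The first line implies that $\H^i(Y,\cO_Y(eD-Y))=0$ for $i\le1$. The conormal sequence of $Y$ in $X$ gives
\[ 0\to\Omega_X(-Y)\to\mc K\to\cO_Y(-Y)\to0. \]
It follows that $\H^i(X,\mc K(eD))=0$ for $i\le1$. This proves the first half of \eqref{goal}.

The sequence \eqref{Q} for $X$ surjects term by term onto the one for $Y$, so the kernels form an exact sequence. After twisting by $mD$ it reads
\[ 0\to\cO_X(mD-Y)\to\varphi_*\bigl(\cO_X(pmD-Y)\bigr)\to\varphi_*\bigl(\mc K(pmD)\bigr)\to\mc K'(mD)\to0. \]
We have just seen that $\H^2$ of the first term, $\H^1$ of the second and $\H^0$ of the third all vanish. Hence $\H^0$ of the fourth vanishes. \qed
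\end{pg}

\begin{pg}[Proof of Theorem \ref{Lef}]
Take $Y$ regular and such that Proposition \ref{mu} holds for every prime $\ell$ dividing $|G|$. Fix such a prime. Since $\Pic(Y)\to\Pic(V)$ is surjective, the cokernel $T$ of $\Pic(U)\to\Pic(V)$ is torsion.

We claim that $T[\ell]=0$. Suppose that $L\in\Pic(V)$ and $M\in\Pic(U)$ satisfy $L^\ell\simeq M|_V$. Then $c_1(M)\in\Sigma$ vanishes on $V$, so it is zero, and $M\simeq M_1^\ell$ for some $M_1\in\Pic(U)$. The line bundle $L\otimes M_1^{-1}|_V$ is $\ell$-torsion. It therefore comes from $\H^1(V,\mu_\ell)$, and hence from $U$. This proves the claim.

A torsion group without $\ell$-torsion is $\ell$-divisible, so $\Pic(U)/\ell\to\Pic(V)/\ell$ is surjective. Let $\alpha\in G[\ell]$ vanish on $V$, and lift it to $\tilde\alpha\in\Sigma$. Then $\tilde\alpha|_V=c_1(M)|_V$ for some $M\in\Pic(U)$. By injectivity on $\Sigma$ we get $\tilde\alpha=c_1(M)$, so $\alpha=0$. Thus the kernel of $G\to\Br(V)$ has no element of prime order. \qed
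\end{pg}

\section{Proofs of the main theorems}\label{sec-proofs}

We first combine Theorems \ref{NL} and \ref{Lef}. We keep track of residue fields, since this is needed to prescribe the kernel.

\begin{proposition}\label{three}
Let $k$ be an infinite field, let $U$ be a regular geometrically irreducible $k$-variety of dimension $3$, and let $G\subseteq\Br(U)$ be a finite subgroup. Let $b:U\to B$ be a dominant morphism to a $k$-variety of dimension $2$, and let $e:U\to U_0$ be an \'etale morphism of $k$-varieties. Then there is a point $v\in U$ of codimension $1$ such that
\begin{enumerate}
\item $G\to\Br(\kappa(v))$ is injective;
\item $k$ is separably closed in $\kappa(v)$;
\item $b(v)$ is the generic point of $B$, and $\kappa(v)/k(B)$ is separable if $b$ is smooth;
\item $\kappa(e(v))=\kappa(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the model of $k(U)$ given by Theorem \ref{NL}. After shrinking $U$, we may assume that it is the complement of a divisor in $X$ and that the nonempty fibers of $b$ have pure dimension $1$. Fix a large even $d$. For $Y\in|\cO_X(d)|$ let $v$ be the generic point of $V=Y\cap U$. By Theorems \ref{NL} and \ref{Lef}, conditions (1) and (2) hold for a Zariski dense set of $Y$. It remains to check that (3) and (4) hold for general $Y$.

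Fix a nonempty fiber of $b$ over a $\bar k$-point of $B$. A general $Y$ meets it in a nonempty finite scheme, which is reduced if $b$ is smooth. So $V\to B$ is quasi-finite at some point, and unramified there if $b$ is smooth. The same then holds at $v$, which proves (3).

Let $R$ be the complement of the diagonal in $U\times_{U_0}U$. It has dimension at most $3$. A $\bar k$-point of $R$ is a pair of distinct points of $X$, and it imposes two independent conditions on $|\cO_X(d)|$. So $R\cap(V\times_kV)$ has dimension at most $1$ for general $Y$. The unramified morphism $V\to U_0$ is therefore universally injective on a dense open subset of $V$. This proves (4).
\end{proof}

\begin{proposition}\label{inj}
Let $F$ be a finitely generated extension of an infinite field $k$ with $\trdeg_kF\ge2$. Let $S$ be a regular $F$-variety, and let $G\subseteq\Br(S)$ be a finite subgroup. Then there is a closed point $s\in S$ such that $G\to\Br(\kappa(s))$ is injective. The point can be chosen so that, in addition, $\kappa(s)/F$ is separable if $S$ is smooth, and $k$ is separably closed in $\kappa(s)$ if it is separably closed in $F(S)$.
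\end{proposition}

\begin{proof}
There is nothing to prove if $\dim S=0$. Suppose that $S$ is a curve. Choose a field $k\subseteq k_1\subseteq F$ with $\trdeg_{k_1}F=2$, and let $k_2$ be the separable closure of $k_1$ in $F(S)$. Since $S$ is normal, it is a curve over the finite separable extension $Fk_2$ of $F$. It is smooth over $Fk_2$ if it is smooth over $F$.

After shrinking $S$, we may write it as the generic fiber of a morphism $b:U\to B$ of $k_2$-varieties with $k_2(B)=Fk_2$. We may assume that $U$ is regular, that $G\subseteq\Br(U)$, and that $b$ is smooth if $S$ is. Apply Proposition \ref{three} over $k_2$, with $e$ the identity. By (3), the point $v$ is a closed point of $S$, and it is separable over $F$ in the smooth case. If $k$ is separably closed in $F(S)$, then it is separably closed in $k_2$, and hence in $\kappa(v)$ by (2).

Now let $r=\dim S\ge2$. After shrinking $S$, choose a dominant morphism $S\to\A^{r-1}_F$, smooth if $S$ is smooth. Apply the case of curves to its generic fiber. We obtain a point of $S$ whose closure has dimension $r-1$ and is generically smooth if $S$ is smooth. Replace $S$ by a regular (respectively smooth) dense open subset of this closure, and conclude by induction.
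\end{proof}

We now prove Theorem \ref{precise}. Since $S$ may be replaced by any dense open subset, it suffices to find one closed point with kernel $H$.

\begin{pg}[Reduction to infinite $k$]
Suppose that $k$ is finite. Choose a prime $r$ that divides neither $|G|$ nor the degree over $k$ of the algebraic closure of $k$ in $F(S)$. Let $k'$ be the $\Z_r$-extension of $k$. Then $S'=S\otimes_kk'$ is a regular variety over the field $F\otimes_kk'$. Let $s'$ be a point of $S'$ with image $s\in S$. The field $\kappa(s')$ is a union of extensions of $\kappa(s)$ of $r$-power degree, so $G$ has the same kernel at $s$ and at $s'$. In particular $G$ injects into $\Br(S')$. Closed points of $S'$ map to closed points of $S$, so we may replace $k$ by $k'$.
\end{pg}

\begin{pg}[Reduction to a curve]
After shrinking $S$, choose a dominant morphism $S\to\A^1_F$, and apply Proposition \ref{inj} to its generic fiber. This gives a point of $S$ at which $G$ injects and whose closure is a curve. Replacing $S$ by the regular locus of this closure, we may assume that $S$ is a curve. Put $K=F(S)$. As in the proof of Proposition \ref{inj}, we may enlarge $k$ and $F$ inside $K$ so that $\trdeg_kF=2$ and $k$ is separably closed in $K$.
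\end{pg}

\begin{pg}[Proof of Theorem \ref{precise}]
Let $T$ be a product of Severi--Brauer varieties over $K$, one for each element of $H$. By Amitsur's theorem \cite[Theorem 5.4.1]{GS}, applied to one factor at a time, the kernel of $\Br(K)\to\Br(K(T))$ is $H$. The $K$-variety $T$ is smooth and geometrically integral, so $k$ is separably closed in $K(T)$. Apply Proposition \ref{inj} to $T$ over $K$ and to the image $G/H$ of $G$ in $\Br(T)$. We obtain a finite separable extension $K'/K$ such that $k$ is separably closed in $K'$ and
\[ \ker\bigl(G\to\Br(K')\bigr)=H. \]

Spread out the extensions $K'/K/F$ to dominant morphisms of regular $k$-varieties
\[ U\xrightarrow{e}U_0\to B. \]
We may assume that $e$ is \'etale, that $G\subseteq\Br(U_0)$, and that the generic fiber of $U_0\to B$ is open in $S$. The image of $G$ in $\Br(U)\subseteq\Br(K')$ is $G/H$. Apply Proposition \ref{three} to this image, and put $s=e(v)$. By (3), $s$ is a closed point of $S$. By (1) and (4), the kernel of $G\to\Br(\kappa(s))=\Br(\kappa(v))$ is $H$. \qed
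\end{pg}

\begin{pg}[Proof of Theorem \ref{main}]
Finitely many classes in $\Br(F(S))$ generate a finite group $G$, and $G$ lies in the Brauer group of some regular dense open subset of $S$. Apply Theorem \ref{precise} with $H=0$. \qed
\end{pg}

\section{Brauer classes that vanish at every closed point}

We now show that the bound in Theorem \ref{main} is optimal. The obstruction coming from Tsen's theorem in (1) is already noted in \cite{KLS}.

\begin{proposition}\label{sharp}
The following fields are not Brauertsch:
\begin{enumerate}
\item finite fields, and function fields of curves over algebraically closed fields;
\item global fields.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Such a field $F$ has a Galois character $\chi$ of prime order invertible in $F$. The cyclic class $(\chi,t)\in\Br(F(t))$ is nonzero, because its residue at $t=0$ is $\chi$. Every finite extension of $F$ has trivial Brauer group, so all its specializations vanish.

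(2) Recall that for an elliptic curve $E$ over any field $L$, the Hochschild--Serre spectral sequence gives an isomorphism
\begin{equation}\label{ell}
\H^1(L,E)\simeq\ker\bigl(\Br(E)\xrightarrow{0^*}\Br(L)\bigr),
\end{equation}
compatible with extension of $L$. Let $F$ be a global field and $\ell$ a prime invertible in $F$. By \cite[Theorem 3]{CS}, there is an elliptic curve $E$ over a finite extension $L$ of $F$ whose Tate--Shafarevich group has an element of order $\ell$. The corresponding class $\alpha\in\Br(E)$ has period $\ell$, and it vanishes over every completion of $L$. So for each closed point $s\in E$, the class $\alpha|_s$ vanishes at all places of $\kappa(s)$. By the Albert--Brauer--Hasse--Noether theorem, $\alpha|_s=0$. Finally, $E$ is a curve over $F$.
\end{proof}

Global fields are Brauer-Hilbertian \cite{FSS}, so a Brauer-Hilbertian field need not be Brauertsch.

\section{Applications to local-to-global principles}\label{sec-app}

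The two deductions below follow the pattern of \cite{KLS}.

\begin{pg}[Proof of Corollary \ref{lg}]
Let $k$ be the base field, put $n=\dim X$, and let $\alpha\in\Br(K)$ be nonzero. Choose a regular dense open subset $U\subseteq X$ on which $\alpha$ is defined and which admits a dominant morphism to $\A^{n-1}_k$. The generic fiber is a regular curve over a field of transcendence degree $n-1\ge2$ over $k$. By Theorem \ref{precise} there is a point $x\in U$ of codimension $1$ with $\alpha|_x\ne0$. Then $\alpha$ is nonzero in $\Br(\widehat{\cO}_{X,x})$, and this group injects into $\Br(K_x)$. \qed
\end{pg}

\begin{pg}[Proof of Corollary \ref{genusone}]
Let $C$ be the curve, let $E$ be its Jacobian, and let $\alpha\in\Br(E)$ correspond to $C$ under \eqref{ell}. Suppose that $C(K)$ is empty, so that $\alpha\neq0$. By Theorem \ref{precise} over $K$, there is a closed point $s\in E$ with $\alpha|_s\ne0$. Put $K'=\kappa(s)$, and let $X'$ be the normalization of $X$ in $K'$. By Corollary \ref{lg}, there is a point $x'\in X'$ of codimension $1$ such that $\alpha|_s$ is nonzero over $K'_{x'}$. Its image $x\in X$ has codimension $1$, and $K_x\subseteq K'_{x'}$. Hence $\alpha$ is nonzero on $E_{K_x}$. By \eqref{ell}, $C$ has no $K_x$-point. \qed
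\end{pg}

\end{document}
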